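\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\PGL{\operatorname{PGL}}
\def\PSL{\operatorname{PSL}}
\def\AGL{\operatorname{AGL}}
\def\PGaL{\operatorname{P\Gamma L}}
\def\fl#1{\left\lfloor#1\right\rfloor}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[Binomial coefficients along lines]{Divisibility and residues of
binomial coefficients along the lines of Pascal's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a>b>0$ be coprime. We determine which primes can divide
$\binom{an+\alpha}{bn+\beta}$ for all large $n$. Apart from three
classical cases, a prime $p$ can do so only if $a$ is the number of
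points of a finite projective space of characteristic $p$, and $b$ or
$a-b$ is the number of points of a subspace of positive dimension. All
these pairs occur: for example, $\binom{7n+2}{3n+1}$ is always even,
and $\binom{13n+3}{4n+1}$ is always divisible by $3$. We then determine
the exact range of validity of a conjecture of Guo and Krattenthaler on
the residues of $\binom{an+\alpha}{bn+\beta}$ modulo $p$, and we extend
it to invertible residues modulo odd prime powers. As an application,
we obtain a criterion for $un-1$ to divide $\binom{an}{bn}$ for all
$n$, and we show that such a divisibility need not come from the
corresponding $q$-binomial coefficients. The proofs use Galois groups of
trinomials in characteristic $p$ and depend on the classification of
finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Common divisors of binomial coefficients are a classical subject. In
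1852, Kummer showed that the exponent of a prime $p$ in
$\binom{x+y}{x}$ is the number of carries in the addition of $x$ and
$y$ in base $p$. Hermite observed that $\binom mk$ is a multiple of
$m/\gcd(m,k)$; see \cite[Ch.~IX]{Dickson} for both results. For coprime
$a>b>0$, Hermite's observation gives
\begin{equation}\label{eq:Hermite}
a\,\Big|\,\binom{an}{bn},\qquad
b\,\Big|\,\binom{an-1}{bn-1},\qquad
(a-b)\,\Big|\,\binom{an-1}{bn}
\end{equation}
for all $n\ge1$. In 1909, Ram \cite{Ram} found the greatest common
divisor of the interior entries of a row of Pascal's triangle, and
Joris, Oestreicher and Steinig \cite{JOS} treated further finite sets of
entries.

Each statement in \eqref{eq:Hermite} concerns an infinite line in
Pascal's triangle. Guo and Krattenthaler proved that certain lines have
no common divisor of this kind.

\begin{thm}[{\cite[Theorem~2.2]{GK}}]\label{thm:GK}
If $a>b>0$ and $p$ is a prime with $p\nmid a$, then, for every integer
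$\beta$, the congruence $\binom{an}{bn+\beta}\equiv\pm1\pmod p$ has
infinitely many solutions $n$.
\end{thm}

They used this in their proof of a conjecture of Sun, and they proposed
the following statement for arbitrary lines.

\begin{conj}[{\cite[Conjecture~7.1]{GK}}]\label{conj:GK}
If $a>b>0$ and $p$ is a prime with $p\nmid a$, then, for all integers
$\alpha$ and $\beta$, the sequence $\binom{an+\alpha}{bn+\beta}$ meets
every residue class modulo $p$ infinitely often.
\end{conj}

For $\alpha=\beta=0$, the distribution modulo $p$ had been studied by
Moshe \cite{Moshe}, and that of $\binom{2n}{n}$ modulo odd prime powers
by Berend and Harmse \cite{BH}. Vsemirnov \cite{Vs} showed that the
conjecture needs correction, since $\binom{4n}{2n}\equiv0,\pm1\pmod5$.
Partial positive results are due to Yaqubi and Mirzavaziri \cite{YM}.
The recent preprint \cite{Rays} is concerned with rays modulo $3$ and
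$5$, and with the vanishing of shifted sequences under a primitive-root
hypothesis. For general $\alpha$ and $\beta$, the basic difficulty is to
decide whether the line contains even one entry that is not divisible
by $p$.

In this paper we settle this question for all lines and all primes.
Theorems~\ref{thm:gcd} and \ref{thm:proj} in Section~\ref{sec:I} show
that, besides \eqref{eq:Hermite}, there is exactly one further source of
common divisors, namely finite projective geometry.
Theorem~\ref{thm:res} then gives all the exceptions to
Conjecture~\ref{conj:GK}, together with an extension to prime powers. In
Section~\ref{sec:II} we apply these results to divisibility by $un-1$,
which is the main topic of \cite{GK}. The proofs occupy
Sections~\ref{sec:aux}--\ref{sec:Proof3}, and some remaining questions
are collected in Section~\ref{sec:open}.

\section{Results, I: common divisors and residues}\label{sec:I}

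Let $a>b>0$ be coprime, and let $\alpha$ and $\beta$ be integers. Fix
any $n_0$ such that $0<bn+\beta<an+\alpha$ for all $n\ge n_0$, and put
$$
D=D(a,b;\alpha,\beta)=\gcd_{n\ge n_0}\binom{an+\alpha}{bn+\beta},
\qquad \delta=a\beta-b\alpha .
$$
The statements below hold for every choice of $n_0$. The integer
$\delta$ tells us which of the parallel lines of direction $(a,b)$ we
are looking at. The lines in \eqref{eq:Hermite} have $\delta=0$,
$\delta=b-a$, and $\delta=b$, respectively.

We call the pair $(a,b)$ {\it projective for the prime $p$} if
\begin{equation}\label{eq:projective}
a=\frac{Q^d-1}{Q-1},\qquad \min(b,a-b)=\frac{Q^k-1}{Q-1}
\end{equation}
for some power $Q=p^f$ and some integers $d>k\ge2$. For given $p$, the
numbers $Q$, $d$, $k$ are unique, because $Q$ is the largest power of
$p$ that divides $a-1$. Our main result is the following.

\begin{thm}\label{thm:gcd}
We have $D=a$ if $\delta=0$, $D=b$ if $\delta=b-a$, and $D=a-b$ if
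$\delta=b$. For every other value of $\delta$, a prime $p$ can divide
$D$ only if $(a,b)$ is projective for $p$.
\end{thm}

Thus, unless $(a,b)$ has the form \eqref{eq:projective}, all lines other
than the three in \eqref{eq:Hermite} have $D=1$. The next theorem shows
that all projective pairs are true exceptions. By the symmetry of
Pascal's triangle, we may assume that $b>a-b$. We write $s_Q(m)$ for the
sum of the digits of $m$ in base $Q$, and $v_p$ for the $p$-adic
valuation. For $e\ge1$ let
$$
\sigma_i(e)=\frac{s_Q\big(p^i(Q-1)e\big)}{Q-1},\qquad 0\le i<f.
$$

\begin{thm}\label{thm:proj}
Assume \eqref{eq:projective} with $b>a-b$, and put $e=\delta+a-b$.
\begin{enumerate}
\item[(i)] If $e\ge1$, then
\begin{equation}\label{eq:val}
v_p(D)\ge\sum_{i=0}^{f-1}\max\big(0,k-\sigma_i(e)\big).
\end{equation}
\item[(ii)] If $0<e<a$, then $p\mid D$ if and only if $\sigma_i(e)<k$
for some $i$.
\end{enumerate}
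\end{thm}

The cases $e=0$ and $e=a$ are covered by Theorem~\ref{thm:gcd}. For $e$
outside $[0,a]$, Lemma~\ref{lem:digits}(iii) below reduces the question
whether $p\mid D$ to the range $0\le e\le a$, in at most
$\fl{\log_p|\delta|}+1$ rounds of removing a digit.

If $e$ is a power of $p$, then all $\sigma_i(e)$ equal $1$, and
\eqref{eq:val} gives $Q^{k-1}\mid D$. For instance, for all $n\ge0$ and
all primes $p$,
\begin{align*}
\binom{(p^2+p+1)n+p}{(p+1)n+1}&\equiv0\pmod p,\\[3pt]
\binom{15n+6}{8n+3}&\equiv0\pmod4 .
\end{align*}

We now turn to Conjecture~\ref{conj:GK}, in which $a$ and $b$ need not
be coprime.

\begin{thm}\label{thm:res}
Let $a>b>0$, let $g=\gcd(a,b)$, and let $p$ be a prime that divides
neither $a$ nor $D(a/g,b/g;\alpha,\beta)$. Then
$\binom{an+\alpha}{bn+\beta}$ meets every residue class modulo $p$
infinitely often. If $p$ is odd, it also meets every invertible residue
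class modulo every power of $p$ infinitely often. The only exception is
the case
\begin{equation}\label{eq:exc}
p\in\{3,5\},\quad a=2b,\quad b\text{ even},\quad
|\alpha-2\beta|\in\{0,1,p,p^2,\dots\}.
\end{equation}
In this case the terms prime to $p$ all have the same Legendre symbol
modulo $p$, and every invertible class with that symbol is met
infinitely often.
\end{thm}

Consequently, Conjecture~\ref{conj:GK} fails in precisely the following
situations:
\begin{enumerate}
\item $p\mid b$ and $a(\beta+1)=b(\alpha+1)$;
\item $p\mid(a-b)$ and $a\beta=b(\alpha+1)$;
\item $(a/g,b/g)$ is projective for $p$, and $p\mid D$ according to
Theorem~\ref{thm:proj} and the reduction mentioned after it;
\item the case \eqref{eq:exc}, which contains Vsemirnov's example.
\end{enumerate}
In view of \cite{Moshe,Rays}, we claim no novelty for the assertion
modulo $p$ when $\alpha=\beta=0$. Our proof does not use these papers.

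\section{Results, II: divisibility by $un-1$}\label{sec:II}

In \cite[Theorem~2.3]{GK} one finds several congruences such as
$\binom{12n}{3n}\equiv0\pmod{6n-1}$ and
$\binom{330n}{88n}\equiv0\pmod{66n-1}$, and it is suggested there that
many more exist. To disprove a congruence of this type, one has to
prescribe the last digits of $n$ and then avoid all carries in the
remaining digits. Theorems~\ref{thm:gcd} and \ref{thm:res} make this
possible. If $u\mid a$, we write $m=a/u$ and
$$
R=\frac{b(b-u)(b-2u)\cdots(b-mu)}{m!}.
$$

\begin{thm}\label{thm:lin}
Let $a>b>0$ and $u\ge2$.
\begin{enumerate}
\item[(i)] If $un-1$ divides $\binom{an}{bn}$ for all large $n$, then
$u\mid a$, $R\ne0$, and $v_p(R)=0$ for all primes $p\nmid a$.
\item[(ii)] If $u\mid a$, $R\ne0$, and $v_p(R)=0$ for all primes
$p\nmid u$, then $un-1$ divides $\binom{an}{bn}$ for all $n\ge1$.
\end{enumerate}
In particular, if every prime factor of $a$ divides $u$, then the
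condition in {\em(ii)} is necessary and sufficient.
\end{thm}

Part (ii) is elementary, and it covers the two examples just quoted. By
\cite[Theorem~3.1]{GK}, those examples come from divisibility properties
of $q$-binomial coefficients. This is not always so.

\begin{cor}\label{cor:q}
Let $u=58058$, $a=6u$, and $b=29u/7$. Then $un-1$ divides
$\binom{an}{bn}$ for all $n\ge1$, but
$$
\frac{1-q}{1-q^{un-1}}\begin{bmatrix}an\\ bn\end{bmatrix}_q
$$
is not a polynomial in $q$ when $n\equiv2\pmod{15}$.
\end{cor}

\section{Auxiliary results}\label{sec:aux}

In Sections~\ref{sec:aux}--\ref{sec:Proof2}, $p$ is a prime, $b$ and $c$
are coprime positive integers, and $a=b+c$. We write
$B(x,y)=\binom{x+y}{x}$. The {\it line $\delta$} is the set of pairs
$(x,y)$ of non-negative integers with $cx-by=\delta$. This agrees with
the notation of Section~\ref{sec:I} if $x=bn+\beta$ and $x+y=an+\alpha$.
Interchanging $b$ with $c$ and $x$ with $y$ replaces $\delta$ by
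$-\delta$, and we use this symmetry freely.

The plan is to write the generating function of a line as a sum over
some of the branches of an algebraic function, and to let the Galois
group act on this sum. In characteristic zero, this idea underlies the
solution of the polynomial moment problem by Pakovich and Muzychuk
\cite{PM}.

We begin with digits. A point $(x,y)$ is a {\it unit} if
$p\nmid B(x,y)$. A line is {\it live} if it contains a unit. By Lucas'
theorem, for $0\le x_0,y_0<p$ we have
\begin{equation}\label{eq:Lucas}
B(x_0+px,y_0+py)\equiv B(x_0,y_0)B(x,y)\pmod p,
\end{equation}
and $(x_0,y_0)$ is a unit if and only if $x_0+y_0<p$. We draw an
{\it arrow} $\delta\to\delta'$ with {\it label} $(x_0,y_0)$ whenever
$$
x_0,y_0\ge0,\qquad x_0+y_0<p,\qquad \delta=cx_0-by_0+p\delta'.
$$
The units on the line $\delta$ then correspond to the paths from
$\delta$ to $0$. The labels are the pairs of digits, read from the
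lowest position upwards. Note that there is a loop at $0$ with label
$(0,0)$. We call $\delta$ {\it inner} if $-c<\delta<b$.

\begin{lem}\label{lem:digits}
{\em(i)} An arrow that starts at an inner line ends at an inner line.

{\em(ii)} If $p\nmid a$, then the line $0$ contains a unit $(bN,cN)$
with $p\nmid N$, and every live line contains infinitely many units.

{\em(iii)} A line $\delta\ne0$ is live if and only if some path of
length $\fl{\log_p|\delta|}+1$ leads from $\delta$ to a live line. All
paths of this length end in $[-c,b]$.
\end{lem}

\begin{proof}
Every arrow satisfies $\delta'-b\le(\delta-b)/p$ and
$\delta'+c\ge(\delta+c)/p$. This gives (i) and (iii). For (ii), choose
$N\ge1$ such that $aN+1$ is a power of $p$. Then $(bN,cN)$ is a unit,
and its path can be appended any number of times to a path ending at
$0$.
\end{proof}

Let $K$ be an algebraic closure of $\F_p$, and put
$$
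F_\delta=\sum_{cx-by=\delta}B(x,y)\,t^{-x-y-1}\in K((1/t)),
\qquad z=t^a .
$$
We work in an algebraic closure $\Omega$ of $K((1/t))$, with its
absolute value, so that $|t|>1$. Let
$$
\varphi(w)=w^c+w^{-b},\qquad \psi(W)=\frac{(1+W)^a}{W^b},
$$
so that $\varphi(w)^a=\psi(w^a)$. Since $\varphi'\ne0$, the equation
$\varphi(w)=t$ has $a$ distinct roots $w_1,\dots,w_a$. Put $W_i=w_i^a$.
As $w_i^b=(1+W_i)/t$ and $\gcd(a,b)=1$, the $W_i$ are distinct. They are
therefore all the roots of $\psi(W)=z$. Exactly $c$ of them have
absolute value $|z|^{1/c}$, and we let $L$ be the set of their indices.
The other $b$ have absolute value $|z|^{-1/b}$.

Let $E=K(W_1,\dots,W_a)$, and let $G$ be the Galois group of $E$ over
$K(z)$. We regard $G$ as a transitive subgroup of $S_a$.

Given $\delta$, choose $m\in\{1,\dots,a\}$ with
$bm\equiv b-\delta\pmod a$, and put
\begin{equation}\label{eq:h}
h_\delta(W)=\frac{(1+W)^m\,W^{(b-\delta-bm)/a}}{cW-b},
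\quad\text{so that}\quad
h_\delta(w^a)=\varphi(w)^m\,\frac{w^{-\delta-1}}{\varphi'(w)}.
\end{equation}

\begin{lem}\label{lem:gf}
{\em(i)} We have $t^mF_\delta\in K((1/z))$. The difference
$t^mF_\delta-\sum_{i\in L}h_\delta(W_i)$ lies in $K(z)$, and it vanishes
for $\delta\ge0$.

{\em(ii)} If $h_\delta(W_1)=\dots=h_\delta(W_a)$, then $p\mid a$ and
$\delta=0$, or $p\mid b$ and $\delta=-c$, or $p\mid c$ and $\delta=b$.
\end{lem}

\begin{proof}
On the line $\delta$ we have $x+y+1\equiv m\pmod a$, which gives the
first assertion. Next we expand both sides of
$$
\frac1{t-\varphi(w)}=\sum_{i=1}^a\frac1{\varphi'(w_i)(w_i-w)}
$$
as Laurent series in $w$ converging on $|w|=1$. On the left, the
coefficient of $w^\delta$ is $F_\delta$. On the right, it is
$\sum_{i\in L}w_i^{-\delta-1}/\varphi'(w_i)$ for $\delta\ge0$, and
$-\sum_{i\notin L}w_i^{-\delta-1}/\varphi'(w_i)$ for $\delta<0$. Since
$\sum_{i=1}^ah_\delta(W_i)\in K(z)$, part (i) follows.

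Under the assumption of (ii) we have $h_\delta(W_1)\in K(z)$. Hence
$$
\frac{w^{-\delta-1}}{\varphi'(w)}=\frac{w^{b-\delta}}{cw^a-b}
$$
is a rational function of $\varphi(w)$. If $p\nmid abc$, it has simple
poles at points where $\varphi$ is ramified, which is impossible. If $p$
divides $a$, $b$, or $c$, then it is a constant multiple of
$w^{-\delta}/\varphi(w)$, $w^{-\delta-c}$, or $w^{b-\delta}$,
respectively. Since $\varphi(0)=\varphi(\infty)$, a power $w^j$ is a
rational function of $\varphi(w)$ only for $j=0$.
\end{proof}

To describe $G$, we use the following theorem. It rests on the
classification of finite simple groups.

\begin{thm}[{Jones \cite[Theorem~1.2]{Jones}}]\label{thm:Jones}
Let $G\le S_a$ be a primitive group that does not contain $A_a$. Then
$G$ contains no non-trivial cycle with three or more fixed points. If
$G$ contains an $a$-cycle, then one of the following holds:
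\begin{enumerate}
\item[(a)] $a$ is prime and $G\le\AGL_1(a)$;
\item[(b)] $G$ is $\PSL_2(11)$ or $M_{11}$ with $a=11$, or $G$ is
$M_{23}$ with $a=23$;
\item[(c)] $\PGL_d(Q)\le G\le\PGaL_d(Q)$ for some prime power $Q$ and
some $d\ge2$, acting on the $a=(Q^d-1)/(Q-1)$ points of the projective
space.
\end{enumerate}
\end{thm}

Galois groups of trinomials in characteristic $p$ were investigated by
Abhyankar \cite{Abh} and, systematically, by Kadets \cite{Kadets}. The
next proposition is close to the results of \cite[Section~5]{Kadets}. We
include a proof, since we also need to locate the set $L$.

\begin{prop}\label{prop:group}
If $p\nmid abc$, then $G=S_a$. If $b,c\ge2$ and $p\nmid c$, then one of
the following holds:
\begin{enumerate}
\item[(A)] $G\ge A_a$;
\item[(B)] $G$ is $M_{11}$ or $M_{23}$, of degree $11$ or $23$, and
$c\le4$;
\item[(C)] $\PGL_2(Q)\le G\le\PGaL_2(Q)$, where $a=Q+1$, $Q$ is even,
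$p$ is odd, and $c=2$;
\item[(D)] $G$ is as in Theorem~{\em\ref{thm:Jones}(c)}, $Q$ is a power
of $p$, and $L$ is the set of points of a subspace of $\F_Q^d$ of some
dimension $k$ with $2\le k<d$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\psi=\psi_1\circ\psi_2$. The only poles of $\psi$ are $0$
and $\infty$, of orders $b$ and $c$. If $\psi_2(0)\ne\psi_2(\infty)$,
then $\deg\psi_2$ divides $b$ and $c$. Otherwise $\psi_1$ has only one
pole, and $\deg\psi_1$ divides $b$ and $c$. Thus $\psi$ is
indecomposable, and $G$ is primitive by L\"uroth's theorem.

We have $\psi'/\psi=(cW-b)/(W(1+W))$. If $p\nmid abc$, then $p$ is odd,
and $b/c$ is a simple critical point and the only critical point in its
fibre. Hence $G$ contains a transposition, and so $G=S_a$.

Now let $b,c\ge2$ and $p\nmid c$, and assume that (A) does not hold. Let
$I\le G$ be the Galois group of $E\cdot K((1/z))$ over $K((1/z))$. It
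has a normal Sylow $p$-subgroup $P$, and $I/P$ is cyclic. The absolute
values of the $W_i$ show that the orbits of $I$ are $L$ and its
complement $L'$. As $p\nmid c$, the $W_i$ with $i\in L$ all lie in
$K((z^{-1/c}))$. The degree of this field is prime to $b$. Therefore the
pointwise stabiliser $J$ of $L$ in $I$ is transitive on $L'$, and it
contains $P$.

If $p\nmid b$, then $I$ is generated by the product of a $b$-cycle and a
$c$-cycle. A power of this element is a non-trivial cycle with
$\max(b,c)\ge3$ fixed points, contrary to Theorem~\ref{thm:Jones}. Hence
$p\mid b$, and $L$ is the exact set of fixed points of $P$. Moreover
$p\nmid a$, so the inertia group at $z=0$ contains an $a$-cycle. We go
through the cases of Theorem~\ref{thm:Jones}.

Case (a) is impossible, since $J\ne1$ fixes at least two points.

In case (b), an element different from the identity fixes at most $3$
points if $a=11$, and at most $7$ points if $a=23$. For $a=11$ we get
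$b\in\{8,9\}$. This excludes $\PSL_2(11)$, which has order $660$. Let
$a=23$ and $c\ge5$. The pointwise stabiliser of four points in $M_{23}$
has order $48$, so $b\mid48$. Thus $b=16$, $c=7$, and $p=2$. For
distinct $i,j\in L'$, write $W_j=(1+\varepsilon)W_i$. The equation
$\psi(W_i)=\psi(W_j)$ becomes
$$
1+\varepsilon^{16}=\Big(1+\frac{\varepsilon W_i}{1+W_i}\Big)^{23}.
$$
It gives $|\varepsilon|^{16}=|\varepsilon W_i|$, that is,
$|\varepsilon|=|z|^{-1/240}$. The order of the cyclic group $I/P$ is
therefore divisible by $15$ and by $7$. But $M_{23}$ has no element of
order $105$. So case (b) leads to (B).

Consider case (c) with $d=2$. If $c\ge3$, then $J\cap\PGL_2(Q)=1$, so
$J$ is cyclic. Its generator is a $b$-cycle with $c$ fixed points, which
is impossible. Hence $c=2$ and $b=Q-1$ is odd, and we have (C).

Finally, consider case (c) with $d\ge3$. A projective line through two
points of $L$ is stable under $J$. If it met $L'$, it would contain
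$L'$. Then $J$ would fix all points off this line, and hence all points,
a contradiction. Therefore $L$ is the set of points of a subspace $U$ of
$V=\F_Q^d$, and $\dim U\ge2$. The group $P$ fixes $L$ pointwise, so it
lifts uniquely to a group of linear maps acting trivially on $U$. If
$p\nmid Q$, then $V=U\oplus[V,P]$ by Maschke's theorem. The points of
$[V,P]$ would form a non-empty proper subset of $L'$ that is stable
under $I$. Hence $p\mid Q$, and we have (D).
\end{proof}

In case (D), the pair $(a,b)$ is projective for $p$. In cases (A)--(C)
we have $a\ge5$ and $a\ne6$, and $G$ has the following three properties.
\begin{enumerate}
\item[(G1)] $G$ is transitive on the subsets of size $c$.
\item[(G2)] If $p\nmid2a$, then the module $S\subset\F_p^a$ of vectors
with coordinate sum $0$ is irreducible.
\item[(G3)] Every automorphism of $G$ permutes the point stabilisers.
\end{enumerate}
Property (G1) follows from multiple transitivity, and (G2) is contained
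in Mortimer's table \cite[Table~1]{Mortimer}. As for (G3), in case (A)
all automorphisms come from $S_a$, and in case (B) they are inner. In
case (C), the point stabilisers are the normalisers of the Sylow
$2$-subgroups of the socle. Properties (G1) and (G2) also hold for
$G=S_a$ with any $a\ge2$.

\section{Proofs of Theorems~\ref{thm:gcd} and \ref{thm:proj}}
\label{sec:Proof1}

Both proofs start from the following observation. If $p\mid D$, then
$F_\delta$ has only finitely many non-zero terms. By
Lemma~\ref{lem:gf}(i), the sum $\sum_{i\in L}h_\delta(W_i)$ then lies in
$K(z)$. Hence
\begin{equation}\label{eq:inv}
\sum_{i\in\gamma L}h_\delta(W_i)=\sum_{i\in L}h_\delta(W_i)
\qquad\text{for all }\gamma\in G.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Suppose that $p\mid D$ and that $(a,b)$ is not projective for $p$. By
symmetry we may assume that $p\nmid c$. Then (G1) holds: this is clear
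if $b=1$ or $c=1$, and otherwise it follows from
Proposition~\ref{prop:group}. Applying \eqref{eq:inv} to two sets which
differ in a single element, we see that all $h_\delta(W_i)$ are equal.
So we are in one of the three cases of Lemma~\ref{lem:gf}(ii). In
particular, $\delta\in\{0,-c,b\}$, which proves the second assertion.

For $N\ge1$ put $T_N=B(bN,cN)/a$. Then
\begin{equation}\label{eq:three}
B(bN,cN)=aT_N,\quad B(bN-1,cN)=bT_N,\quad B(bN,cN-1)=cT_N.
\end{equation}
These are the entries on the lines $0$, $-c$, and $b$, and $T_N$ is an
integer because $\gcd(a,b)=1$. It remains to see that no prime $p$
divides $T_N$ for all large $N$. For $p\nmid a$ this follows from
Lemma~\ref{lem:digits}(ii). If $p\mid a$, then $(a,b)$ is not projective
for $p$, and $p\nmid b$. By the first paragraph, the line $-c$ contains
infinitely many units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
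(i) Put $s^{(i)}(n)=s_Q(p^in)$. If $n=\sum_jn_jp^j$ is the expansion of
$n$ in base $p$, then $s^{(i)}(n)=\sum_jn_jp^{(i+j)\bmod f}$. Hence
$\sum_{i=0}^{f-1}s^{(i)}(n)=s_p(n)(Q-1)/(p-1)$, and Legendre's formula
gives
$$
v_p\big(B(x,y)\big)=\sum_{i=0}^{f-1}\kappa_i,\qquad
\kappa_i=\frac{s^{(i)}(x)+s^{(i)}(y)-s^{(i)}(x+y)}{Q-1}.
$$
Digit sums are subadditive, so $\kappa_i\ge0$. The equation of our line
is $c(x+1)-by=e$. After multiplication by $Q-1$, it reads
$$
Q^k(x+y)+(Q^k-1)=(Q-1)e+x+Q^dy .
$$
We apply $s^{(i)}$ to both sides and obtain
$$
s^{(i)}(x+y)+k(Q-1)\le(Q-1)\sigma_i(e)+s^{(i)}(x)+s^{(i)}(y).
$$
Thus $\kappa_i\ge k-\sigma_i(e)$, and \eqref{eq:val} follows.

(ii) By (i), the line with $e=1$ has $p\mid D$. It is not among the
cases of Lemma~\ref{lem:gf}(ii), so (G1) fails. We are therefore in case
(D) of Proposition~\ref{prop:group}, and by uniqueness the parameters
$Q$, $d$, $k$ are those of \eqref{eq:projective}.

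Let $\mathcal C\subset\F_p^a$ be spanned by the characteristic vectors
of the point sets of the $k$-dimensional subspaces of $\F_Q^d$. Their
differences span a subspace $\mathcal C_0$, which has codimension one in
$\mathcal C$ because $c\equiv1\pmod p$. Hamada's formula \cite{Hamada}
(see \cite[Ch.~5]{AK} and \cite{CSX} for the version in terms of digits)
states that
$$
\dim\mathcal C=1+\#\{e:0<e<a,\ \sigma_i(e)\ge k\text{ for all }i\}.
$$
Since $p\mid b$, Equation~\eqref{eq:h} gives
$h_\delta(W_i)=t^mw_i^{-e}/c$. If $p\mid D$, then, by \eqref{eq:inv},
the vector $(w_1^{-e},\dots,w_a^{-e})\in\Omega^a$ is orthogonal to
$\mathcal C_0$. The same is true for $e=0$. By Vandermonde's
determinant, these vectors are linearly independent for $0\le e<a$.
Hence the number of $e$ with $0<e<a$ and $p\mid D$ is at most
$$
a-\dim\mathcal C_0-1=\#\{e:0<e<a,\ \sigma_i(e)<k\text{ for some }i\}.
$$
By (i), every $e$ counted on the right has $p\mid D$. So there are no
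others.
\end{proof}

\section{Proof of Theorem~\ref{thm:res}}\label{sec:Proof2}

We keep the notation of Section~\ref{sec:aux}, so the pair $(a,b)$ of
Theorem~\ref{thm:res} is now $(ga,gb)$, and $p\nmid ga$. We have to
control the residue of an entry and, at the same time, its position on
the line modulo $g$. Fix $r\ge1$, with $r=1$ if $p=2$.

We use the identity
\begin{multline}\label{eq:concat}
B(x_0+p^\ell x,y_0+p^\ell y)=B(x_0,y_0)\,B(p^\ell x,p^\ell y)\\
\times\frac{\prod_{j=1}^{x_0+y_0}\big(1+p^\ell(x+y)/j\big)}
{\prod_{j=1}^{x_0}(1+p^\ell x/j)\prod_{j=1}^{y_0}(1+p^\ell y/j)}.
\end{multline}
We also use the classical congruences
$B(p^\ell x,p^\ell y)\equiv B(p^{\ell-1}x,p^{\ell-1}y)$ modulo $p^\ell$
and modulo $p^2$. They show that the $p$-adic limit
$B^*(N)=\lim_{\ell\to\infty}B(p^\ell bN,p^\ell cN)$ exists and is
congruent to $B(bN,cN)$ modulo $p^2$. Put
$$
\Gamma=\{(B^*(N),N):(bN,cN)\text{ is a unit}\}
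\subset(\Z/p^r\Z)^*\times\Z/g\Z .
$$
Let $\ell\to\infty$ in \eqref{eq:concat}, subject to
$p^\ell\equiv1\pmod g$. The fraction tends to $1$, and we conclude that
$\Gamma$ is a subgroup. By Lemma~\ref{lem:digits}(ii), each of its
elements is represented by some $N\ge1$. The same limit also gives the
following.
\begin{enumerate}
\item[$(*)$] If $(x_0,y_0)$ is a unit and $(\gamma,\nu)\in\Gamma$, then
$B(x_0+bN,y_0+cN)\equiv\gamma B(x_0,y_0)\pmod{p^r}$ for infinitely many
$N\equiv\nu\pmod g$.
\end{enumerate}

\begin{prop}\label{prop:Gamma}
The group $\Gamma$ is all of $(\Z/p^r\Z)^*\times\Z/g\Z$, unless $b=c=1$,
$p\in\{3,5\}$, and $g$ is even. In that case it consists of the pairs
$(\gamma,\nu)$ with $\big(\frac{\gamma}{p}\big)=(-1)^\nu$.
\end{prop}

By symmetry we may assume that $p\nmid c$, and that $b\ge c$ if
$p\nmid bc$. There are then three cases.
\begin{enumerate}
\item[I.] $p\mid b$, and either $c=1$ or $(a,b)$ is projective for $p$.
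\item[II.] $p\mid b$, $c\ge2$, and $(a,b)$ is not projective for $p$.
\item[III.] $p\nmid abc$. (Then $p$ is odd.)
\end{enumerate}

\begin{lem}\label{lem:reach}
Let $p$ be odd. In Cases {\em II} and {\em III}, every inner line is
live and can be reached by a path from $0$.
\end{lem}

\begin{proof}
The inner lines are live by Theorem~\ref{thm:gcd}. Let $\mathcal R$ be
the set of lines that can be reached from $0$. They are inner, so it
suffices to show that $|\mathcal R|\ge a-1$.

We argue as in the proof of Christol's theorem \cite{Christol}. By
\eqref{eq:Lucas},
$$
F_\delta=\sum_{\delta\to\delta'}B(x_0,y_0)\,t^{p-1-x_0-y_0}F_{\delta'}^p,
$$
where $(x_0,y_0)$ is the label of the arrow. Hence the $K(t)$-span of
the $F_\delta$ with $\delta\in\mathcal R$ is contained in the span of
their $p$-th powers. The latter cannot have larger dimension, so the two
spans coincide. It follows that $F=tF_0$ satisfies a non-trivial
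relation $\sum_{j=0}^{|\mathcal R|}A_jF^{p^j}=0$ with $A_j\in K[t]$.
Since $F\in K((1/z))$, we may separate the exponents of $t$ modulo $a$
and assume that $A_j\in K[z]$. The conjugates of $F$ over $K(z)$ satisfy
the same relation. They therefore span an $\F_p$-space of dimension at
most $|\mathcal R|$.

On the other hand, $F=\sum_{i\in L}h_0(W_i)$. By (G1), the span of the
conjugates contains $\sum_i\xi_ih_0(W_i)$ for every $\xi\in S$. This map
from $S$ to $E$ commutes with $G$. It is non-zero by
Lemma~\ref{lem:gf}(ii), and hence injective by (G2). Thus
$|\mathcal R|\ge\dim S=a-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma} for $r=1$]
In Case I, the digits of $b$ and $c$ occupy different positions, so
$N=1$ gives $(1,1)\in\Gamma$. It suffices to find, for $0\le i\le p-2$,
an $N$ with $B(bN,cN)\equiv i+1\pmod p$. In the projective case we take
$N=Q+i$. The non-zero digits of $bN$ and $cN$ then meet at most at the
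position of $Q^k$, where the digits are $i$ and $1$. If $c=1$, write
$b=p^sb'$ with $p\nmid b'$. We take $N=j+p^si$, where $0<j<p$ and
$b'j\equiv1\pmod p$. The non-zero digits then meet at most at the
position of $p^s$, where the digits are $1$ and $i$.

\medskip
In Cases II and III, let $\chi$ and $\theta$ be complex characters of
$\F_p^*$ and $\Z/g\Z$ such that
\begin{equation}\label{eq:char}
\chi\big(B(bN,cN)\big)=\theta(N)\qquad\text{for all units }(bN,cN).
\end{equation}
We have to find all such pairs. Choose an integral linear form
$\omega$ with $\omega(b,c)=1$. Put $\Theta=\theta\circ\omega$ and, for
units $(x,y)$,
$$
\Lambda(x,y)=\chi\big(B(x,y)\big)/\Theta(x,y).
$$
Call a live line $\delta$ {\it rigid} if $\Lambda$ is constant on its
units, and denote this constant by $\lambda(\delta)$. The line $0$ is
rigid, and $\lambda(0)=1$.

Let $p$ be odd, and let $\delta$ be inner. By Lemma~\ref{lem:reach},
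there is a path from $0$ to $\delta$. Using the loop at $0$, we may
assume that its length $\ell$ satisfies $p^\ell\equiv1\pmod g$. Let
$(x_0,y_0)$ be the point whose digits are the labels of this path. For
every unit $(x,y)$ on the line $\delta$ we get
$$
1=\Lambda(x_0+p^\ell x,y_0+p^\ell y)=\Lambda(x_0,y_0)\Lambda(x,y).
$$
So all inner lines are rigid. In Case III, the lines $-c$ and $b$ are
rigid as well, by \eqref{eq:three}.

Suppose that $\delta$ is inner, that $\delta+c$ is rigid, and that an
arrow starting at $\delta$ has a label $(x_0,y_0)$ with
$x_0+y_0\le p-2$. The arrow ends at a live line. Hence there is a unit
$(x,y)$ on the line $\delta$ with lowest digits $(x_0,y_0)$. Then
$(x+1,y)$ is also a unit, and
\begin{equation}\label{eq:xstep}
\frac{\lambda(\delta+c)}{\lambda(\delta)}
=\chi\Big(\frac{x_0+y_0+1}{x_0+1}\Big)\,\Theta(1,0)^{-1}.
\end{equation}
In the same way, if $\delta-b$ is rigid, then
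\begin{equation}\label{eq:ystep}
\frac{\lambda(\delta-b)}{\lambda(\delta)}
=\chi\Big(\frac{x_0+y_0+1}{y_0+1}\Big)\,\Theta(0,1)^{-1}.
\end{equation}

\medskip
{\it Case II.} If $p=2$, then $\chi$ is trivial. If $p$ is odd, choose
$e\equiv c\pmod p$ with $0<e<p$. The lines $e-c$ and $e$ are inner, and
every $(0,y_0)$ with $0\le y_0\le p-2$ is the label of an arrow starting
at $e-c$. By \eqref{eq:xstep}, $\chi$ is constant, and hence trivial.

Let $\zeta\in K^*$ have the same order as $\theta$. By \eqref{eq:char},
the series $F=\sum_NB(bN,cN)z^{-N}$ is fixed by the automorphism
$z\mapsto\zeta z$ of $K((1/z))$. Extend this automorphism to an
automorphism $\tau$ of $\Omega$. Then $\tau$ preserves $K(z)$ and the
normal closure of $K(z,F)$.

This normal closure is $E$. Indeed, let $\gamma\in G$ fix all conjugates
of $F$. By (G1), it fixes all differences $h_0(W_i)-h_0(W_j)$. Thus
$h_0(W_{\gamma i})-h_0(W_i)$ does not depend on $i$. Summing over $i$
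and using $p\nmid a$, we see that it is zero. Since
$h_0(W)=(1+W)/(cW)$ is injective, $\gamma=1$.

So $\tau$ acts on $E$ and normalises $G$. By (G3), it maps $K(W_1)$ onto
some $K(W_j)$. Hence there is a M\"obius transformation $\mu$ over $K$
with $\psi\circ\mu=\zeta\psi$. It fixes the zero $-1$ of $\psi$. It also
fixes the poles $0$ and $\infty$, because their orders differ. Therefore
$\mu$ is the identity, $\zeta=1$, and $\theta$ is trivial.

\medskip
{\it Case III.} Suppose first that $\chi$ is trivial. At every $\delta$
there start arrows with labels of the forms $(x_0,0)$ and $(0,y_0)$. We
cannot have $x_0=y_0=p-1$, since $p\nmid a$. Thus \eqref{eq:xstep} and
\eqref{eq:ystep} apply to every step from an inner line to a line in
$[-c,b]$. Start at the point $(0,0)$, and repeatedly add $(1,0)$ if the
current value of $cx-by$ is at most $b-c$, and $(0,1)$ otherwise. This
value stays in $(-c,b]$ and increases by $c$ modulo $a$ at each step. It
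is therefore inner until, after $a-1$ steps, we arrive at the point
$(b,c-1)$ on the line $b$. Consequently,
$\lambda(b)=\Theta(b,c-1)^{-1}$. On the other hand, \eqref{eq:three}
gives $\lambda(b)=\Theta(0,1)$. Hence $\theta(1)=\Theta(b,c)=1$, and
$\theta$ is trivial.

Now let $\chi$ be non-trivial. For $\rho\in\F_p\setminus\{0,b/a\}$,
define $X,Z\in\{1,\dots,p-1\}$ by $(a\rho-b)Z\equiv1$ and
$X\equiv\rho Z\pmod p$. If $X\le Z$, then $(X-1,Z-X)$ is the label of an
arrow starting at $1-c$. This applies in particular to $\rho=1$. So
\eqref{eq:xstep} shows that $X\le Z$ implies $\chi(\rho)=1$.

If $X>Z$, then $(p-X,X-Z-1)$ is the label of an arrow starting at $b-1$,
and the argument of $\chi$ in \eqref{eq:ystep} is $1/(1-\rho)$. Another
arrow starting at $b-1$ has the label $(0,y_0)$ with
$b(y_0+1)\equiv1\pmod p$, and there the argument is $1$. So $X>Z$
implies $\chi(1-\rho)=1$. Altogether,
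$$
\mathcal B:=\{\rho\in\F_p\setminus\{0,1\}:\chi(\rho)\ne1,\
\chi(1-\rho)\ne1\}\subset\{b/a\}.
$$
If $\chi$ has order at least $3$, then
$|\mathcal B|\ge\frac43(p-1)-(p-2)>1$. Hence $\chi$ is the Legendre
symbol, and the standard count gives $|\mathcal B|=(p-\chi(-1))/4$. It
follows that $p\in\{3,5\}$ and $\mathcal B=\{1/2\}$, so that
$b\equiv c\pmod p$. Moreover, $\theta^2$ is trivial, by the first part
of Case III applied to $(\chi^2,\theta^2)$. As $p$ is odd, this gives
\begin{equation}\label{eq:mult}
\Lambda(x_0+px,y_0+py)=\Lambda(x_0,y_0)\Lambda(x,y)
\end{equation}
for every label $(x_0,y_0)$ and every unit $(x,y)$.

Suppose that $b>c$. Then $b>p$, so the lines $p$ and $p-c$ are inner.
There are arrows $p\to1$ and $p-c\to1-c$, with labels $(0,0)$ and
$(p-1,0)$. By \eqref{eq:mult}, and by \eqref{eq:xstep} with $\rho=1$,
$$
\frac{\lambda(p)}{\lambda(p-c)}=\frac{\lambda(1)}{\lambda(1-c)}
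=\Theta(1,0)^{-1}.
$$
But $(0,1)$ is also the label of an arrow starting at $p-c$. By
\eqref{eq:xstep}, the same quotient equals $\chi(2)\Theta(1,0)^{-1}$.
This is a contradiction, since $\chi(2)=-1$ for $p=3$ and $p=5$.

Hence $b=c=1$. Taking $N=1$ in \eqref{eq:char} gives
$\theta(N)=(-1)^N$, so $g$ is even. Conversely, this pair
$(\chi,\theta)$ satisfies \eqref{eq:char}. By \eqref{eq:Lucas}, it
suffices to check this for $0\le N\le(p-1)/2$, where the entries are
$1,2$ for $p=3$ and $1,2,6$ for $p=5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma} for $r\ge2$]
Here $p$ is odd. It suffices to find $(\gamma,\nu)\in\Gamma$ with
$v_p(\gamma-1)=1$. Indeed, its $g$-th power then generates the kernel of
the reduction to the case $r=1$.

For a label $(\xi,\eta)$ put
$$
M(\xi,\eta)=aH_{\xi+\eta}-bH_\xi-cH_\eta\in\F_p,\qquad
H_n=1+\tfrac12+\dots+\tfrac1n .
$$
Suppose that we have two paths from $0$ to the same line $\delta'$ whose
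last labels have different values $M$ and $M'$. Suppose also that we
have two units on the line $\delta'$ whose difference is $n(b,c)$ with
$p\nmid n$. Using the loop at $0$, we may give both paths the same
length $\ell$. Combining each path with each unit, we obtain four units
on the line $0$. If $(\xi,\eta)$ is the last label of the path, then the
fraction in \eqref{eq:concat} is congruent to
$$
1+p\big((x+y)H_{\xi+\eta}-xH_\xi-yH_\eta\big)\pmod{p^2}.
$$
In the cross ratio of the four entries, the first two factors of
\eqref{eq:concat} cancel. What remains is congruent to
$1\pm pn(M-M')$ modulo $p^2$, and this gives the desired element. We now
find such paths and units.

In Cases I and III we take $\delta'=0$. The two units are $(0,0)$ and
the unit of Lemma~\ref{lem:digits}(ii). One path consists of loops with
label $(0,0)$, so $M'=0$. If $b=c=1$, the other path is the loop with
label $(1,1)$, and $M=1$. Otherwise it suffices to find a unit $(bN,cN)$
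whose leading pair of digits is $(1,0)$, since $M(1,0)=c\ne0$. In Case
III, the line $c$ is inner, and we append the arrow $c\to0$ with label
$(1,0)$ to a path from $0$ to $c$. In the projective case we take $N=1$.
If $c=1$ and $p\mid b$, let $p^{j-1}<b\le p^j$, and let $N$ be minimal
with $bN\ge p^j$. Then $N\le p$, so $(bN,N)$ is a unit. Its leading
digits are $(1,0)$, because $bN<2p^j$ and $N<p^j$.

In Case II, the interval from $c(p-1)$ to $a(p-1)$ has length at least
$2p$, and its end points are not multiples of $p$. Its interior
therefore contains a number $pe'$ with $p\nmid e'$. Write
$$
pe'=c(p-1)+b\eta+e,\qquad 0\le\eta\le p-2,\quad 0\le e<b.
$$
Here $e\equiv c\pmod p$, so $e>0$. The inner lines $e-c$ and $e$ have
arrows to $\delta'=e'-c$, with labels $(0,\eta)$ and $(1,\eta)$. The
corresponding values of $M$ differ by $a/(\eta+1)\ne0$, and
Lemma~\ref{lem:reach} supplies the two paths. Since $p\nmid e'$, the
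digit $x_0\equiv\delta'/c\pmod p$ is at most $p-2$. Hence both $(x_0,0)$
and $(x_0,1)$ are labels of arrows starting at $\delta'$. These arrows
end at live lines, and they yield the two units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Our sequence runs through every $g$-th point of a live line $\delta$.

We first treat the residue $0$. On the line we have
$ax=\delta+b(x+y)$, and we may prescribe $x+y$ modulo $p^\ell$ because
$p\nmid ga$. Let $\ell$ be large. If $\delta\ne0$, we take $x+y\equiv0$,
so that $x\not\equiv0\pmod{p^\ell}$. If $\delta=0$, we take
$x+y\equiv1$, so that $x\not\equiv0,1\pmod{p^\ell}$. In both cases there
is a carry, and $p\mid B(x,y)$.

The invertible classes are all met infinitely often by $(*)$ and
Proposition~\ref{prop:Gamma}, except possibly if $b=c=1$,
$p\in\{3,5\}$, and $g$ is even. In that case $\delta=2\beta-\alpha$. The
two cosets of $\Gamma$ are distinguished by the value of
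$\Lambda(x,y)=(-1)^y\chi(B(x,y))$, where $\chi$ is the Legendre symbol.
If the line $\delta$ is not rigid, then $(*)$ again gives all invertible
classes. If it is rigid, then $(*)$ gives the last assertion of the
theorem, since the parity of $y$ is fixed along our sequence.

It remains to show that the rigid lines are $0$ and $\pm p^j$ with
$j\ge0$. By symmetry, let $\delta>0$. We use \eqref{eq:mult} and
induction on $\delta$. The line $1$ is rigid by \eqref{eq:three}. If
$p\mid\delta$, then all arrows starting at $\delta$ end at $\delta/p$,
and their labels $(j,j)$ have $\Lambda=1$. So $\delta$ is rigid if and
only if $\delta/p$ is.

Now let $\delta=p\delta'+s>1$ with $0<s<p$, and suppose that $\delta$ is
rigid. There are arrows to $\delta'$ and to $\delta'+1$. Both lines are
live, and so both are rigid. Two consecutive integers cannot both be
powers of $p$, so $\delta'=0$ and $\delta=s\ge2$. We have
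$\Lambda(s,0)=1$. If $s$ is even, then $\Lambda(p,p-s)=-1$. If $p=5$ and
$s=3$, then $\Lambda(6,3)=-\chi(84)=-1$. In either case we have a
contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{thm:lin} and Corollary~\ref{cor:q}}
\label{sec:Proof3}

Here $a$ and $b$ need not be coprime, and $c=a-b$. We say that there is
a {\it carry modulo $h$} if $\fl{an/h}-\fl{bn/h}-\fl{cn/h}=1$. This
depends only on $n$ modulo $h$. The number of $j\ge1$ with a carry
modulo $p^j$ equals $v_p\binom{an}{bn}$. The cyclotomic polynomial
$\Phi_h(q)$ divides the corresponding $q$-binomial coefficient if and
only if there is a carry modulo $h$.

Suppose that $a=mu$ and $h\mid(un-1)$. Then $an\equiv m$ and
$bn\equiv b/u\pmod h$. There is a carry exactly if the least
non-negative residue of $b/u$ exceeds that of $m$. Hence
\begin{equation}\label{eq:count}
\#\{i:0\le i\le m,\ h\mid(b-iu)\}-\fl{\frac mh}
=\begin{cases}0,&\text{if there is a carry modulo $h$,}\\
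1,&\text{otherwise.}\end{cases}
\end{equation}
For $p\nmid u$, the sum of the left-hand side over $h=p,p^2,\dots$ is
$v_p(R)$, where $v_p(0)=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Under the assumptions of (ii), Equation~\eqref{eq:count} shows that
there is a carry modulo every prime power dividing $un-1$. This proves
(ii).

For (i), let $p\nmid au$. We claim that, for every $j\ge1$, there is a
carry modulo $p^j$ when $p^j\mid(un-1)$. Suppose that $j$ is the
smallest exponent for which this fails. Let $g=\gcd(a,b)$, $b=gb_0$, and
$c=gc_0$. For $n$ with $p^j\mid(un-1)$, write
$$
bn=x_0+p^jx,\qquad cn=y_0+p^jy,\qquad 0\le x_0,y_0<p^j.
$$
The numbers $x_0$ and $y_0$ do not depend on $n$. The points $(x,y)$ run
through every $g$-th point of the inner line
$$
c_0x-b_0y=(b_0y_0-c_0x_0)/p^j.
$$

This line is live. If $(a/g,b/g)$ is not projective for $p$, this
follows from Theorem~\ref{thm:gcd}. If it is projective, then
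$p\mid bc$, and so $j=1$. Choose $N\equiv gn\pmod p$ with $0<N<p$. Then
$(b_0N,c_0N)$ is a unit with lowest digits $(x_0,y_0)$. Removing these
digits, we obtain a unit on our line.

By Theorem~\ref{thm:res}, the point $(x,y)$ is a unit for infinitely
many of our $n$. For these we have
$v_p\binom{an}{bn}=j-1<v_p(un-1)$, a contradiction. This proves the
claim.

For $s\in\{1,u-1\}$, Dirichlet's theorem provides a prime $p>au$ such
that $n=(1+sp)/u$ is an integer. The carry modulo $p$ means that the
fractional parts satisfy $\{bs/u\}+\{cs/u\}\ge1$. The two sums for $s=1$
and $s=u-1$ add up to at most $2$. Hence both equal $1$, and $u\mid a$.
The claim and \eqref{eq:count} now give $v_p(R)=0$ for all $p\nmid a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:q}]
We have $m=6$ and $u/7=8294=2\cdot11\cdot13\cdot29$. Hence
$$
R=8294^7\cdot
\frac{29\cdot22\cdot15\cdot8\cdot1\cdot(-6)\cdot(-13)}{6!}=8294^8,
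$$
and Theorem~\ref{thm:lin}(ii) applies. If $n\equiv2\pmod{15}$, then
$15\mid(un-1)$, while $an\equiv6$ and $bn\equiv2\pmod{15}$. There is no
carry modulo $15$. So $\Phi_{15}(q)$ divides $1-q^{un-1}$ but not the
$q$-binomial coefficient.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

For projective pairs we have decided whether $p$ divides $D$, but we
have not found the exact power. We expect that \eqref{eq:val} is sharp
for the inner lines.

\begin{conj}\label{conj:SNF}
In Theorem~{\em\ref{thm:proj}}, equality holds in \eqref{eq:val}
whenever $0<e<a$.
\end{conj}

By a theorem of Chandler, Sin and Xiang \cite{CSX}, the right-hand sides
of \eqref{eq:val} for $1\le e\le a$ are the $p$-adic valuations of the
invariant factors of the incidence matrix between points and
$k$-dimensional subspaces of $\F_Q^d$. Conjecture~\ref{conj:SNF} thus
says that these valuations can be read off from $a$ parallel lines of
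Pascal's triangle.

Theorem~\ref{thm:res} leaves open the residues modulo powers of $2$, and
the non-invertible residues modulo odd prime powers. It also says
nothing about primes dividing $a$. There, a live line can have units
only in a few residue classes of positions. For example,
$\binom{3n+1}{n}$ is prime to $3$ only if $2n+1$ is a power of $3$. An
understanding of such primes is what is needed to close the gap between
the two parts of Theorem~\ref{thm:lin}.

Finally, Theorem~\ref{thm:gcd} is an elementary statement about carries.
It would be interesting to have a proof that does not use the
classification of finite simple groups.

\end{document}
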